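# The stochastic gravity-wave background: passing the cross-correlation limit with a short quantum message

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The LIGO, Virgo and KAGRA detectors search for a stochastic background by correlating data from different sites, and the same method is planned for the Einstein Telescope and Cosmic Explorer. It goes back to Michelson (1987), Christensen (1992) and Flanagan (1993). In the form derived by Allen (1996), the best filter gives a squared signal-to-noise ratio

$$
\rho_0^2=\frac{9H_0^4}{50\pi^4}\,T\int df\,\frac{\gamma^2(f)\,\Omega_{\rm gw}^2(f)}{f^6\,P_1(f)P_2(f)} .\tag{1.1}
$$

Here $T$ is the observation time, $\gamma$ is the overlap reduction function, and $P_1,P_2$ are the one-sided noise spectra.

The analysis has since been extended and re-examined many times (Allen & Romano 1999; Matas & Romano 2021; Zhong *et al.* 2026). One can do better if the noise or the background is non-Gaussian (Allen *et al.* 2002; Smith & Thrane 2018). For a weak Gaussian background in Gaussian noise, (1.1) remains the benchmark.

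However, an interferometer puts out a quantum field, and recording a strain is only one way to measure it. Photon counting can be better for random signals (Ng *et al.* 2016; Gardner *et al.* 2025; for sensor networks, Brady *et al.* 2024). Two adjacent instruments can exploit this by interfering their outputs (McCuller 2022; Vermeulen *et al.* 2025).

Our detectors are thousands of kilometers apart. Optical astronomers face a similar difficulty, and Tsang (2011) showed that local measurements of weak thermal light are inferior to joint ones. The proposed remedies consume about one entangled pair per field mode (Gottesman *et al.* 2012), or a number of pairs per received photon (Khabiboulline *et al.* 2019). Gozzard *et al.* (2026) give a review. In both cases the cost is proportional to $T$.

In this paper I show that a cost proportional to $\log T$ is enough. Let $Q_i\le P_i$ be the quantum-limited part of the noise, defined in Section 2, and put

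$$
\rho_*^2=\frac{9H_0^4}{50\pi^4}\,T\int df\,\frac{\gamma^2(f)\,\Omega_{\rm gw}^2(f)}{f^6\,\big[P_1(f)P_2(f)-Q_1(f)Q_2(f)\big]} .\tag{1.2}
$$

In a band of width $\Delta f$, each detector has $M=2T\Delta f$ modes. The results are these.

1. Without a quantum link, no measurement exceeds $\rho_0$.
2. With any link, no measurement exceeds $\rho_*$.
3. **For any fixed $\delta>0$ and long enough $T$, a signal-to-noise ratio of $(1-\delta)\rho_*$ is reached by sending $O(\log M)$ qubits in total, followed by a classical reply.**
4. If no reply is allowed, any fixed fractional gain over $\rho_0$ requires of order $M$ qubits.

The third statement is the main result. To my knowledge it is new, as is the fourth. The first two fix the end points. The first is a sharp counterpart of Tsang's bound. For identical detectors, the value (1.2) also follows from the single-detector results of Ng *et al.* and Gardner *et al.*, applied to the sum and difference of the outputs.

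Limited communication has also been studied for error exponents in quantum hypothesis testing (Sreekumar *et al.* 2024). A recent preprint, which I know only by its title, announces quadratic savings from classical feedback in distributed readout (arXiv:2612.45976). The saving found here is exponential.

Section 2 sets out the model. Section 3 begins with a rough account of where the gain comes from, and then derives the four statements in order. Section 4 gives examples. A short conclusion follows, and the longer estimates are in an appendix.

## 2. The detectors: notation & assumptions

### 2.1 Modes and spectra

Resolve each strain into cosine and sine components at frequencies spaced by $1/T$, normalized so that each variance equals the one-sided spectrum. Label these real modes by $k=1,\dots,M$, so that $\sum_k\to2T\int df$. As usual for long observations, we treat different modes as independent.

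Let $\alpha_k$ and $\beta_k$ be the classical inputs at sites 1 and 2. They include the gravitational strain together with the seismic and thermal noise. They are zero-mean Gaussian variables with

$$
E\,\alpha_k^2=N_{1k},\qquad E\,\beta_k^2=N_{2k},\qquad E\,\alpha_k\beta_k=\theta c_k,\qquad c_k=\frac{3H_0^2}{10\pi^2}\frac{\gamma(f_k)\Omega_{\rm gw}(f_k)}{f_k^3}.\tag{2.1}
$$

The parameter $\theta$ scales the correlation due to the background. The instrumental noise is assumed uncorrelated between the sites. I will often drop the index $k$ inside sums.

### 2.2 The quantum noise

Each output mode at site 1 has quadratures $x_k,p_k$ with $[x_k,p_k]=i$. Those at site 2 are $y_k,q_k$. Given the classical inputs, the modes are in minimum-uncertainty Gaussian states, with $x_k$ centered on $\alpha_k$ with variance $Q_{1k}$, and $y_k$ centered on $\beta_k$ with variance $Q_{2k}$. Averaging over the inputs gives

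$$
\langle x^2\rangle=P_1\equiv N_1+Q_1,\quad \langle y^2\rangle=P_2\equiv N_2+Q_2,\quad \langle p^2\rangle=\frac1{4Q_1},\quad\langle q^2\rangle=\frac1{4Q_2},\quad\langle xy\rangle=\theta c .\tag{2.2}
$$

The ordinary strain data are the measured values of $x$ and $y$.

Any Gaussian mode displaced by the signal can be put in this form. First subtract a multiple of $p$ from $x$ to remove their symmetrized correlation. Then define $Q=1/(4\langle p^2\rangle)$ and $N=\langle x^2\rangle-Q$, which is non-negative by the uncertainty principle.

The upper limits of Sections 3.2 and 3.3 hold for a larger class of detectors. For them we assume only that the accessible system is part of one in a pure state

$$
\psi_{\alpha\beta}=e^{-i\sum_k(\alpha_kp_k+\beta_kq_k)}\psi,\qquad \big[\langle p_kp_l\rangle\big]\le{\rm diag}\frac1{4Q_{1k}},\qquad\big[\langle q_kq_l\rangle\big]\le{\rm diag}\frac1{4Q_{2k}} .\tag{2.3}
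$$

The $p$'s and $q$'s are commuting self-adjoint operators, and the inequalities are between matrices. The state $\psi$ may be non-Gaussian and may include auxiliary systems. Condition (2.3) says that $Q_i$ is a quantum noise floor for every waveform, in the sense of Tsang, Wiseman & Caves (2011).

We work in a finite band on which the spectra are continuous, $N_i$ and $Q_i$ are positive, and $c$ does not vanish identically. Order symbols refer to $M\to\infty$ with these spectra fixed.

### 2.3 What is meant by the signal-to-noise ratio?

Let $S$ be a real statistic obtained from any measurement, and let $m(\alpha,\beta)$ be its mean for given inputs. Differentiating the Gaussian density gives its response to a weak background:

$$
\mu\equiv\frac{d\langle S\rangle}{d\theta}\bigg|_{0}=E[\ell\,m],\qquad \ell=\sum_k\frac{c\,\alpha\beta}{N_1N_2}.\tag{2.4}
$$

From here on, averages are at $\theta=0$ unless stated otherwise. If $\sigma^2$ is the variance of $S$, we define ${\rm SNR}=\mu/\sigma$. This is the weak-signal ratio maximized by Allen (1996).

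The auto-spectra $N_i$ are held fixed in (2.4). The reason is the usual one: a small excess of power in one detector cannot be distinguished from an error in its noise model.

In this notation, (1.1) and (1.2) read

$$
\rho_0^2=\sum_k\frac{c^2}{P_1P_2},\qquad\rho_*^2=\sum_k\frac{c^2}{D},\qquad D\equiv P_1P_2-Q_1Q_2=N_1N_2+Q_1N_2+N_1Q_2 .\tag{2.5}
$$

Since $E\ell^2$ is finite, $\mu$ is continuous under mean-square approximation of $S$. In proving upper limits we may therefore take $S$ to be bounded, with mean zero.

## 3. Detection methods and their sensitivity

### 3.1 How to remove quantum noise (crude version)

Consider a single mode. The product $xy$ has mean $\theta c$ and variance $P_1P_2$. The product $pq$ contains no signal, but it is correlated with the noise in $xy$. Since $\langle xp\rangle=\langle yq\rangle=i/2$,

$$
\langle xy\,pq+pq\,xy\rangle=-\tfrac12 .\tag{3.1}
$$

The variance of $xy+t\,pq$ is therefore $P_1P_2+t^2/(16Q_1Q_2)-t/2$. Its minimum, at $t=4Q_1Q_2$, is $D$. So the observable

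$$
Y=\sum_k\frac cD\,\big(xy+4Q_1Q_2\,pq\big)\tag{3.2}
$$

has ${\rm SNR}=\rho_*$.

If both fields are in one laboratory, $Y$ can be measured directly. With $a=x/(2\sqrt{Q_1})+i\sqrt{Q_1}\,p$ and a similar $b$, the bracket equals $2\sqrt{Q_1Q_2}\,(a^\dagger b+ab^\dagger)$. This is proportional to the difference of the photon counts behind a beam splitter, as in the proposals for adjacent instruments.

At separate sites there is an obstacle: recording $x$ and $y$ destroys $p$ and $q$. But we do not need the individual $x_k$ and $y_k$. We need *one number*, a weighted sum of their products. We will extract that number while disturbing each mode only slightly, and then record $p$ and $q$ locally.

### 3.2 The limit without a quantum link

Suppose that $\psi=\psi_1\otimes\psi_2$ in (2.3), with the $p$'s acting on the first factor and the $q$'s on the second. The sites may make any measurements and exchange any number of classical messages. The complete record $j$ then corresponds to an operator $A_j\otimes B_j$, with $A_j,B_j\ge0$ and $\sum_jA_j\otimes B_j=1$. (For continuous records, read integrals for sums.)

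For a positive operator $A$ at site 1, write $\langle A\rangle_\alpha=\langle\psi_\alpha|A|\psi_\alpha\rangle$ and define

$$
a_0=E\langle A\rangle_\alpha,\qquad a_k=\frac{E[\alpha_k\langle A\rangle_\alpha]}{N_{1k}}=E\,\frac{\partial\langle A\rangle_\alpha}{\partial\alpha_k}.
$$

The last equality is Gaussian integration by parts. The derivative equals $2\,{\rm Re}\langle\psi_\alpha|A(-ip_k)|\psi_\alpha\rangle$. Adding $N_{1k}$ times the first form of $a_k$ to $Q_{1k}$ times the second gives

$$
a_k={\rm Re}\,E\langle\psi_\alpha|A\,G_k|\psi_\alpha\rangle,\qquad G_k=\frac{\alpha_k-2iQ_{1k}p_k}{P_{1k}} .\tag{3.3}
$$

Introduce the real positive matrix $\Gamma_1(A)_{kl}={\rm Re}\,E\langle G_k\psi_\alpha|A|G_l\psi_\alpha\rangle$. The Schwarz inequality, applied to an arbitrary real combination of the $G_k$, shows that

$$
[a_ka_l]\le a_0\,\Gamma_1(A).\tag{3.4}
$$

For $A=1$, condition (2.3) gives

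$$
\Gamma_1(1)=\left[\frac{N_{1k}\delta_{kl}+4Q_{1k}Q_{1l}\langle p_kp_l\rangle}{P_{1k}P_{1l}}\right]\le{\rm diag}\frac1{P_{1k}} .\tag{3.5}
$$

Define $b_0$, $b_k$ and $\Gamma_2$ at site 2 in the same way, and let $C={\rm diag}\,c_k$.

Record $j$ has probability $a_0^jb_0^j$. By (2.4), the $\theta$-derivative of this probability is $\sum_kc_ka_k^jb_k^j$. The Schwarz inequality over records, followed by (3.4), yields

$$
{\rm SNR}^2\le\sum_j\frac{\big(\sum_kc_ka^j_kb^j_k\big)^2}{a^j_0b^j_0}\le\sum_j{\rm tr}\big[\Gamma_1(A_j)\,C\,\Gamma_2(B_j)\,C\big].
$$

Each entry of $\Gamma_1(A)$ is the trace of $A$ against a fixed trace-class operator, and likewise for $\Gamma_2(B)$. The last summand is thus linear in $A_j\otimes B_j$, so the sum can be done:

$$
{\rm SNR}^2\le{\rm tr}\big[\Gamma_1(1)\,C\,\Gamma_2(1)\,C\big]\le\sum_k\frac{c^2}{P_1P_2}=\rho_0^2 .\tag{3.6}
$$

*Without a quantum link, (1.1) is the exact optimum.* Photon counting or quantum processing at each site cannot improve it.

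### 3.3 The limit for any measurement

Now let $\psi$ be arbitrary, possibly entangled between the sites, and allow any joint measurement. After adding an auxiliary system, $S$ is represented by a self-adjoint operator. Write $\mu=\sum_k c_kg_k$, where integration by parts gives three equal forms:

$$
g_k=\frac{E[\alpha_k\beta_km]}{N_1N_2}=\frac{E[\beta_k\,\partial m/\partial\alpha_k]}{N_2}=\frac{E[\alpha_k\,\partial m/\partial\beta_k]}{N_1}.\tag{3.7}
$$

Weight these by the three terms of $D$ in (2.5), and evaluate the derivatives as before. This gives

$$
\mu={\rm Re}\,E\langle\psi_{\alpha\beta}|S\,G|\psi_{\alpha\beta}\rangle,\qquad G=\sum_k\frac cD\big(\alpha\beta-2iQ_1\beta p-2iQ_2\alpha q\big).
$$

The moments of $p$ and $q$ do not depend on $\alpha,\beta$, which are independent with mean zero. So the cross terms in $E\|G\psi_{\alpha\beta}\|^2$ vanish, and

$$
E\|G\psi_{\alpha\beta}\|^2=\sum_k\frac{c^2}{D^2}\Big(N_1N_2+4Q_1^2N_2\langle p^2\rangle+4Q_2^2N_1\langle q^2\rangle\Big)\le\sum_k\frac{c^2}D .
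$$

The Schwarz inequality now gives

$$
{\rm SNR}\le\rho_* .\tag{3.8}
$$

By Section 3.1, the Gaussian detectors (2.2) attain this limit. We use those detectors for the rest of Section 3.

### 3.4 Optimal filtering with a quantum message

Choose a number $0<\lambda<1$, and set

$$
w_k=\frac{c}{P_1P_2-\lambda^2Q_1Q_2},\quad v_k=4\lambda Q_1Q_2\,w_k,\quad R_k=\frac{\lambda Q_2}{1-\lambda},\quad s^2=\lambda(1-\lambda)\sum_kw^2Q_1Q_2 .\tag{3.9}
$$

Site 1 prepares two auxiliary systems. The *pointer* is a single oscillator with position $z$ and momentum $u$, in a centered minimum-uncertainty state with $\langle z^2\rangle=s^2$. The *messenger* consists of $M$ oscillators with positions $\xi_k$ and momenta $\chi_k$. They start in their ground states, in units where $\langle\xi_k^2\rangle=R_k$ and $\langle\chi_k^2\rangle=1/(4R_k)$.

The procedure has three steps.

1. Site 1 applies $U_1=\exp(iu\sum w\,x\,\xi)$, which shifts $z$ by $-\sum w\,x\,\xi$. It sends the messenger to site 2.
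2. Site 2 applies $U_2=\exp(-i\sum\chi\,y)$, which shifts each $\xi_k$ by $y_k$. It measures every $\xi_k$ and $q_k$, and reports the values classically.
3. Site 1 applies $U_3=\exp(-iu\sum w\,x\,\xi)$, using the reported values of $\xi$. It measures $z$ and every $p_k$.

From these readings we form

$$
S=z+\sum_kv_k\,p_k\,q_k .\tag{3.10}
$$

Since $U_3$ commutes with $\xi$ and $q$, we may analyze the procedure as if all the measurements were made at the end. The three unitaries are shifts of position variables. Together they send $\xi\to\xi+y$ and

$$
z\to z-\sum w\,x\,\xi+\sum w\,x\,(\xi+y)=z+\sum w\,x\,y .
$$

The messenger's own noise has canceled from the pointer. Hence, exactly,

$$
U_3U_2U_1=\exp\Big(-iu\sum w\,x\,y-i\sum\chi\,y\Big).\tag{3.11}
$$

Coupling to a mediator and then uncoupling it is a familiar way to build a gate (Spiller *et al.* 2006). It is also known that weak nonlocal gates need little entanglement (Cirac *et al.* 2001). The point here is that tolerating the second, purely local, term in (3.11) lets one very faint message serve all $M$ modes.

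Under (3.11) the momenta become $p\to p-uwy$ and $q\to\tilde q-uwx$, where $\tilde q=q-\chi$. The pair $(y,\tilde q)$ is canonical, and

$$
\langle\tilde q^2\rangle=\frac1{4Q_2}+\frac1{4R}=\frac1{4\lambda Q_2}.
$$

In terms of the initial operators, the statistic is

$$
S=z+Y_0-uY_1+u^2Y_2,\tag{3.12}
$$

$$
Y_0=\sum(w\,xy+v\,p\tilde q),\qquad Y_1=\sum vw\,(px+y\tilde q),\qquad Y_2=\sum vw^2\,xy .
$$

The mean of $S$ vanishes at $\theta=0$, whatever the true values of the $N_i$. Thus a wrong noise model does not produce a false signal. The response is

$$
\mu=\sum_kcw\Big(1+\frac{vw}{4s^2}\Big)\ge\rho_\lambda^2,\qquad\rho_\lambda^2\equiv\sum_k\frac{c^2}{P_1P_2-\lambda^2Q_1Q_2}.\tag{3.13}
$$

For the variance, (3.1) gives $\langle Y_0^2\rangle=\sum w^2(P_1P_2-\lambda Q_1Q_2)$. Adding the pointer noise, we find

$$
s^2+\langle Y_0^2\rangle=\sum_kw^2\big(P_1P_2-\lambda^2Q_1Q_2\big)=\rho_\lambda^2 .
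$$

This is of order $M$. The terms containing $u$ describe the back-action of the pointer. Because $\langle u^2\rangle=1/(4s^2)$ is of order $1/M$, they add only $O(1)$ to the variance (Appendix A.1). Therefore

$$
{\rm SNR}^2\ge\rho_\lambda^2\,\big[1-O(1/M)\big].\tag{3.14}
$$

As $\lambda$ goes from 0 to 1, $\rho_\lambda$ goes from (1.1) to (1.2).

### 3.5 How long is the message?

The messenger has $M$ modes, but almost all of them are empty. For given values of $u$ and $x$, step 1 displaces $\chi_k$ by $uw_kx_k$. The messenger is then in a coherent state, and its total number of quanta is Poisson distributed with mean $u^2\sum Rw^2x^2$. Averaging over $u$ and $x$ gives

$$
\bar n=\frac{\sum Rw^2P_1}{4s^2}=\frac1{4(1-\lambda)^2}\,\frac{\sum w^2P_1Q_2}{\sum w^2Q_1Q_2}\le\frac{\max(P_1/Q_1)}{4(1-\lambda)^2}.\tag{3.15}
$$

*This number does not grow with the observation time.*

We also need the probability $\epsilon$ of finding more than $K$ quanta. Write the Poisson mean as $\bar n\,g^2X$. Here $g=2su$ is a standard normal variable, and $X=\sum\omega_kx_k^2/P_{1k}$, with weights $\omega_k\propto Rw^2P_1$ that sum to one. Chebyshev's inequality shows that $X>2$ has probability at most $2\sum\omega_k^2=O(1/M)$.

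If $X\le2$, the Poisson mean is at most $2\bar n(g^2+g'^2)$, where $g'$ is another independent standard normal variable. That quantity is exponentially distributed with mean $4\bar n$, and a Poisson count with an exponential mean is geometric. Hence

$$
\epsilon\le\Big(1+\frac1{4\bar n}\Big)^{-K-1}+2\sum_k\omega_k^2 .\tag{3.16}
$$

The states of $M$ oscillators with at most $K$ quanta span a space of dimension $\binom{M+K}{K}\le(M+1)^K$. The same counting underlies quantum fingerprinting with coherent states (Arrazola & Lütkenhaus 2014, following Buhrman *et al.* 2001).

We therefore amend step 1. Site 1 tests whether the messenger has at most $K$ quanta, without measuring anything else about it. If so, it encodes the messenger in $\lceil K\log_2(M+1)\rceil$ qubits, and site 2 decodes it. If not, the statistic is set to zero. This changes the probability of any event by at most $2\sqrt\epsilon$. Appendix A.3 proves this, and bounds the effect on the signal-to-noise ratio after very large values of $S$ are clipped. We arrive at the main result.

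*For every $0<\delta<1/2$ there is a number $K=O(\delta^{-2}\log\delta^{-1})$, depending on the spectra but not on $T$, with the following property. For all sufficiently large $T$, one message of $\lceil K\log_2(M+1)\rceil$ qubits and one classical reply give*

$$
{\rm SNR}\ge(1-\delta)\,\rho_* .\tag{3.17}
$$

By teleportation, the qubits can be replaced by the same number of entangled pairs, shared before the observation begins.

### 3.6 Is the reply needed?

Suppose that site 1 sends unlimited classical data and a quantum system of dimension $d$, but receives no answer. In Appendix A.4 I show that every such procedure obeys

$$
{\rm SNR}\le\rho_0+2\left[\,6\ln d\,\sum_k\frac{c^4}{N_1^2N_2^2}\right]^{1/4}=\rho_0\left[1+O\!\left(\Big(\frac{\ln d}M\Big)^{1/4}\right)\right].\tag{3.18}
$$

A fixed fractional gain thus requires $\ln d$ of order $M$. Classical conversation alone gives no gain, and a short quantum message alone gives a vanishing one. Used together, they come arbitrarily close to the limit (3.8).

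## 4. Examples, and the minimum detectable $\Omega_{\rm gw}$

### 4.1 Two equal detectors

For long observations the statistic (3.10) is normally distributed (Appendix A.2), so confidence levels are assigned in the usual way. At fixed confidence, the minimum detectable $\Omega_{\rm gw}$ falls by the factor by which the signal-to-noise ratio rises.

If $Q_i/P_i=\phi$ throughout the band, the limiting factor is $(1-\phi^2)^{-1/2}$.

| Quantum fraction $\phi$ | Detectable $\Omega_{\rm gw}$ is divided by | Required time is divided by |
|---|---|---|
| 0.5 | 1.15 | 1.33 |
| 0.9 | 2.29 | 5.26 |
| 0.99 | 7.09 | 50.3 |

The gain is unbounded as the classical noise is reduced.

To see the cost, take $\phi=0.9$, $T=10^7$ sec and $\Delta f=100$ Hz, with flat spectra. Then $M=2\times10^9$. Choosing $\lambda=0.9$ gives $\rho_\lambda=1.7\rho_0$ and $\bar n\approx28$.

With $K=2000$, (3.16) gives $\epsilon<2\times10^{-8}$, so compression changes no probability by more than $3\times10^{-4}$. The message has about $6\times10^4$ qubits. For comparison, the output field has an entropy of 0.18 bits per mode. Sending that field with ideal compression would take $3.6\times10^8$ qubits.

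### 4.2 Detectors limited by loss

Could one obtain the same gain just by squeezing harder? Suppose that a fraction $\eta$ of the probe light is lost before the signal acts. Use units in which the signal shifts $x$ by $\alpha$ and the vacuum variance is $1/2$. The surviving and lost modes have momenta

$$
p=\sqrt{1-\eta}\,p_{\rm in}+\sqrt\eta\,p_{\rm vac},\qquad p_{\rm lost}=-\sqrt\eta\,p_{\rm in}+\sqrt{1-\eta}\,p_{\rm vac}.
$$

Following Escher *et al.* (2011), we may add any multiple of $p_{\rm lost}$ to the generator without changing the accessible state. Since

$$
p+\sqrt{(1-\eta)/\eta}\;p_{\rm lost}=p_{\rm vac}/\sqrt\eta ,
$$

condition (2.3) holds with $Q=\eta/2$ for *every* input state.

Conversely, let each site use two-mode squeezed light with a lossless local idler $(x_I,p_I)$, as in Gardner *et al.* (2025). In the limit of strong squeezing, the canonical pair

$$
x-\sqrt{1-\eta}\,x_I\to\alpha+\sqrt\eta\,x_{\rm vac},\qquad \big(p+\sqrt{1-\eta}\,p_I\big)/\eta\to p_{\rm vac}/\sqrt\eta
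$$

realizes (2.2) with $Q=\eta/2$. So the short message improves on the best unlinked pair of such detectors, even when that pair may use unlimited squeezing or non-Gaussian light.

### 4.3 Starlight

The identity (3.12) holds for any $w,v,R,s$. Consider two telescopes receiving thermal light of occupation number $n$ and weak visibility. Take $w=v=1$, $R=1/\delta$ and $s^2=\delta M$.

Then $S$ measures the fringe count $\sum(xy+pq)$, whose variance is $2Mn(n+1)$. The added variance is $\delta M[1+(n+\frac12)/4]+O(1)$, and the messenger holds on average $(n+\frac12)/(4\delta^2)$ quanta. At fixed $n$, one weak fringe amplitude can thus be measured with arbitrarily small relative added noise using $O(\log M)$ entangled pairs. The number of pairs per received photon tends to zero.

## 5. Conclusion

Is the standard filter the best that can be done? For detectors joined only by classical communication, it is. A quantum link replaces $P_1P_2$ by $P_1P_2-Q_1Q_2$, and no further improvement is possible in the class (2.3). The link need carry only logarithmically many qubits.

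This is a result of principle. The procedure assumes ideal local operations, including cubic interactions, and site 1 must store its output until the reply arrives. Nothing of the kind exists at the required scale. The gain is also large only when the output modes are nearly pure, which is not the case for present detectors with lossy squeezed light.

I have not shown that $\log M$ qubits are necessary when a reply is allowed. Whether a number independent of $T$ could suffice remains open.

## Appendix A. Calculational details

### A.1 The exact variance

The pointer is independent of the $Y$'s in (3.12), and its odd moments vanish. Each $Y$ has mean zero. For $Y_1$ this is because $\langle px\rangle+\langle y\tilde q\rangle=-i/2+i/2$. Hence

$$
\sigma^2=s^2+\langle Y_0^2\rangle+\frac{\langle Y_1^2\rangle+\langle Y_0Y_2+Y_2Y_0\rangle}{4s^2}+\frac{3\langle Y_2^2\rangle}{16s^4}.
$$

Wick's theorem gives $\langle[\frac12(xp+px)]^2\rangle=\langle x^2\rangle\langle p^2\rangle+\frac14$. Together with (3.1), this yields

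$$
\langle Y_1^2\rangle=\sum v^2w^2\Big(\frac{P_1}{4Q_1}+\frac{P_2}{4\lambda Q_2}+\frac12\Big),
$$

$$
\langle Y_0Y_2+Y_2Y_0\rangle=2\sum vw^3(P_1P_2-\lambda Q_1Q_2),\qquad\langle Y_2^2\rangle=\sum v^2w^4P_1P_2 .
$$

These sums are $O(M)$, while $s^2$ grows in proportion to $M$. So $\sigma^2=\rho_\lambda^2+O(1)$.

### A.2 Higher moments

Each $Y_j$ is a sum of zero-mean terms. Terms with different $k$ commute and are independent. In a product of $r$ such sums, a term contributes only if every mode index in it is repeated, and there are $O(M^{r/2})$ such terms. Thus all mixed moments of the $Y_j/\sqrt M$ are bounded, as are those of $z/\sqrt M$ and $u\sqrt M$.

When $S/\sqrt M$ is written in these variables, its last two terms carry factors $M^{-1/2}$ and $M^{-1}$. Its moments therefore have the same limits as those of $(z+Y_0)/\sqrt M$. That is a normalized sum of independent commuting observables, so its limiting moments are Gaussian. Hence $S$ is asymptotically normal, and $\kappa\equiv\langle S^4\rangle/\sigma^4\to3$.

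The argument also applies at the threshold of detection, $\theta=O(M^{-1/2})$, where the means of the $Y_j/\sqrt M$ remain bounded.

### A.3 The effect of compression

Let $\Pi$ project the messenger onto at most $K$ quanta. A statistic bounded in magnitude by $B$ is represented, just after $U_1$, by an operator $H$ with $\|H\|\le B$. Compression replaces $H$ by $\Pi H\Pi$. Since

$$
H-\Pi H\Pi=(1-\Pi)H+\Pi H(1-\Pi),
$$

the mean changes, in any state, by at most

$$
2B\,\langle1-\Pi\rangle^{1/2}.\tag{A.1}
$$

For the probability of an event, apply this with $B=1$ to whichever of the event and its complement excludes $S=0$. This gives the bound $2\sqrt\epsilon$.

Now clip $S$ to $[-L\sigma,L\sigma]$, and let $I=E\ell^2=\sum c^2/(N_1N_2)$. Clipping changes $S$ by at most $S^2/(4L\sigma)$. By (2.4) and the Schwarz inequality, it changes $\mu$ by at most $\sigma\sqrt{I\kappa}/(4L)$.

Next apply (A.1) for given $\alpha,\beta$, and use the Schwarz inequality again. Compression changes $\mu$ by at most a further $2L\sigma\sqrt{I\epsilon}$. It raises the second moment to at most $\sigma^2(1+2L^2\sqrt\epsilon)$. Provided the numerator below is positive, the final statistic has

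$$
{\rm SNR}\ge\frac{\mu/\sigma-\sqrt I\,\big(\sqrt\kappa/(4L)+2L\sqrt\epsilon\big)}{(1+2L^2\sqrt\epsilon)^{1/2}} .\tag{A.2}
$$

The remaining ratios are bounded independently of $M$:

$$
\frac I{\rho_\lambda^2}\le\max\frac{P_1P_2}{N_1N_2},\qquad\frac{\rho_*^2}{\rho_\lambda^2}\le1+2(1-\lambda)\max\frac{Q_1Q_2}D .
$$

Choose $1-\lambda=\delta'$, $L=1/\delta'$ and $\epsilon\le\delta'^6$, where $\delta'$ is a small enough constant multiple of $\delta$. Then (3.14) and (A.2) give (3.17) for large $M$. By (3.15), $\bar n=O(\delta^{-2})$. By (3.16), the required $\epsilon$ is reached for large $M$ with $K=O(\delta^{-2}\log\delta^{-1})$.

### A.4 Communication in one direction

Let $j$ be the classical record sent by site 1. Given $j$, the mean of the statistic is represented by an operator $\hat S$ on the message and the modes of site 2, with $\langle\hat S^2\rangle\le\sigma^2$.

Decompose $\hat S$ according to its parity under each reflection $(y_k,q_k)\to(-y_k,-q_k)$. Let $S_k$ be the part that is odd under the $k$-th reflection and even under the others. At $\theta=0$ the state is invariant under every reflection, so different parts are orthogonal and

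$$
\sum_k\langle S_k^2\rangle\le\sigma^2.\tag{A.3}
$$

By the same symmetry, only $S_k$ contributes to $g_k$ in (3.7).

Let $\tau_k$ be the state of the quantum message conditioned on $j,\alpha_1,\dots,\alpha_k$. Its conditional average over $\alpha_k$ is $\tau_{k-1}$. Define

$$
J_k=E\,{\rm tr}\,\tau_k(\ln\tau_k-\ln\tau_{k-1}).
$$

This is the mean entropy of $\tau_{k-1}$ minus that of $\tau_k$. The sum telescopes, so $\sum_kJ_k\le\ln d$. (This step is patterned on Nayak 1999. For classical communication limits on estimating correlations, see Hadar *et al.* 2019.)

Let $\bar g_k$ be the value of $g_k$ when $\tau_k$ is replaced by $\tau_{k-1}$. The replacement leaves $\langle S_k^2\rangle$ unchanged. For fixed $\alpha_1,\dots,\alpha_{k-1}$, it describes an experiment with no quantum link, in which site 2 prepares $\tau_{k-1}$ from $j$ and measures $S_k$. Apply (3.6) to mode $k$, regarding the other modes as auxiliary systems, and average over the fixed inputs. This gives

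$$
|\bar g_k|\le\langle S_k^2\rangle^{1/2}(P_1P_2)^{-1/2}.\tag{A.4}
$$

To compare $g_k$ with $\bar g_k$, consider any two states $\tau,\tau'$, and let $h=\|\sqrt\tau-\sqrt{\tau'}\|_2$ be the Hilbert–Schmidt distance of their square roots. Writing $\tau-\tau'=\sqrt\tau(\sqrt\tau-\sqrt{\tau'})+(\sqrt\tau-\sqrt{\tau'})\sqrt{\tau'}$ shows that, for Hermitian $X$,

$$
|{\rm tr}\,X(\tau-\tau')|\le h\Big[({\rm tr}\,X^2\tau)^{1/2}+({\rm tr}\,X^2\tau')^{1/2}\Big].\tag{A.5}
$$

We have $h^2=2-2\,{\rm tr}\sqrt\tau\sqrt{\tau'}\le2$. Also $h^2\le-2\ln{\rm tr}\sqrt\tau\sqrt{\tau'}$. The right side is the Rényi divergence of order $1/2$, which is at most the relative entropy. For the pair $\tau_k,\tau_{k-1}$ we therefore have $Eh^4\le2J_k$.

Tensoring both states with the state of site 2 does not change $h$. Since $\beta$ is independent of everything at site 1, and $E\alpha_k^4=3N_1^2$, (A.5) and two uses of the Schwarz inequality give

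$$
|g_k-\bar g_k|\le\frac{2\langle S_k^2\rangle^{1/2}\,\big(E[\alpha_k^2\beta_k^2h^2]\big)^{1/2}}{N_1N_2}\le\frac{2\langle S_k^2\rangle^{1/2}(6J_k)^{1/4}}{(N_1N_2)^{1/2}} .\tag{A.6}
$$

Multiply (A.4) and (A.6) by $|c_k|$, sum over $k$, and use (A.3):

$$
\frac\mu\sigma\le\rho_0+2\left[\sum_k\frac{c^2\sqrt{6J_k}}{N_1N_2}\right]^{1/2}.
$$

One more use of the Schwarz inequality, with $\sum J_k\le\ln d$, gives (3.18).
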